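# A Locked Spin Helix and a Tricritical Point in a Planar Condensate with Cavity-Induced Spin-Orbit Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar two-component condensate with cavity-induced spin-orbit coupling is known from numerical work to have a homogeneous phase, a polarized spin helix and a supersolid spin-density wave. We determine its mean-field ground states at weak and at strong cavity field rigorously, with no ansatz for the competing states. For every fixed miscible interaction, both known superradiant phases end at a finite pump strength. Beyond it the ground state is a fourth phase, an unpolarized "locked helix" without stripes that breaks a mirror symmetry. We obtain the asymptotically exact boundary of this phase. At weak field we find the superradiant threshold and the quartic Landau coefficient in closed form. The coefficient changes sign, so the onset of superradiance has a tricritical point and is discontinuous at strong repulsion.

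## I. Introduction

Raman coupling gives a Bose-Einstein condensate (BEC) a synthetic spin-orbit interaction [1]. In free space this leads to stripe, plane-wave and zero-momentum phases [2], and the stripe phase is well described by perturbation theory in the Raman coupling [3]. Spatially periodic Raman couplings have been treated by superposing Bloch states at the band minima [4].

If one Raman beam is replaced by a cavity mode, the spin-orbit coupling becomes dynamical [5,6], as observed in Ref. [7]. Ostermann, Ritsch and Mivehvar [8] added contact interactions to this setting. By imaginary-time evolution they found a homogeneous (HOM) phase, a polarized spin helix (SH) and a supersolid spin-density wave (SSDW), and they reported that the onset of superradiance is always continuous. Later studies found supersolid and chiral states in other cavity geometries [9], and a tricritical point for a spinless condensate [10]. To our knowledge, the three-phase diagram is still the most complete description of the model of Ref. [8].

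Here we extend that diagram and correct it in two respects. First, strong pumping always produces a fourth phase, the locked helix (LH). Like the SSDW it is superradiant and unpolarized, so the cavity amplitude and the spin imbalance do not identify it. Second, the onset is discontinuous at strong repulsion, and for miscible interactions it never leads continuously to the SH. All statements concern global minimizers of the two-dimensional Gross-Pitaevskii (GP) energy.

Section II defines the model. Section III states the results and derives their consequences for the cavity. Section IV contains the proofs for the two ordered phases, and Section V lists what remains open.

## II. Theoretical Model

The cavity axis is $x$, and the pumps run along $\pm y$. Lengths are in units of $1/k_c$ and energies in units of $\hbar\omega_{\rm rec}$, with $\hbar=1$. For $N$ atoms at mean density $n$, define

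$$\chi=(e^{-iy/2}\psi_\uparrow,\,e^{iy/2}\psi_\downarrow)^\top/\sqrt n,\qquad \rho=\chi^\dagger\chi,\qquad s_j=\chi^\dagger\sigma_j\chi,\qquad D=\partial_y+\tfrac i2\sigma_z .$$

At cavity amplitude $\alpha$, the GP energy per atom of Ref. [8] is

$$E[\chi]=\Big\langle|\partial_x\chi|^2+|D\chi|^2+V\rho\cos^2x-\Omega s_x\cos x+\frac G2\rho^2+\frac{G_s}2s_z^2\Big\rangle,\qquad\langle\rho\rangle=1. \tag{1}$$

Brackets denote spatial averages. The couplings are $G=n(g+g_{\uparrow\downarrow})/2$ and $G_s=n(g-g_{\uparrow\downarrow})/2$. The fields are $\Omega=-2\eta_0\,{\rm Re}\,\alpha$ and $V=U_0|\alpha|^2$, where $\eta_0$ is the pump strength and $U_0$ the light shift per photon. A shift $x\to x+\pi$ lets us take $\Omega\ge0$.

We admit all finite-energy spinors that are periodic, up to constant phase factors, on some rectangle of size $2\pi M\times L$. Both $M\in\mathbb N$ and $L>0$ are arbitrary. The infimum of $E$ is $e(\Omega,V)$, and a *ground state* is a spinor that attains it.

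Let $S=\langle s_x\cos x\rangle$, $B=\langle\rho\cos^2x\rangle$ and $\delta=-\Delta_c+NU_0B$. For cavity detuning $\Delta_c$ and decay rate $\kappa$, the stationary field is $\alpha=N\eta_0S/(i\kappa-\delta)$. This gives

$$\Omega=\Lambda S,\qquad \Lambda=\frac{2N\eta_0^2\,\delta}{\delta^2+\kappa^2},\qquad \nu\equiv\frac V\Omega=\frac{NU_0S}{2\delta}. \tag{2}$$

As in Ref. [8], a phase of the coupled system is a ground state that satisfies Eq. (2). We call such a state *self-consistent*.

We assume $G,G_s>0$, $U_0\le0$ and $-\Delta_c>N|U_0|$, which covers the interacting regime of Ref. [8]. Then $\delta$ stays in a compact subset of $(0,\infty)$, and $-\nu_0\le\nu\le0$ for a constant $\nu_0$.

Reflections in the lines $x\in\pi\mathbb Z$ map every strip between two such lines onto $0<x<\pi$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2((0,\pi),dx/\pi)$. For any $\mu$, the quantity $E-\mu$ is the average, over strips and over $y$, of

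$$\begin{aligned}\mathcal L&=\|D\chi\|^2+T(\chi),\\ T(\chi)&=\Big\langle|\partial_x\chi|^2+(V\cos^2x-\mu)\rho-\Omega s_x\cos x+\frac G2\rho^2+\frac{G_s}2s_z^2\Big\rangle_x .\end{aligned} \tag{3}$$

We prove our lower bounds on one strip with free edges, so they hold for every system size. Below, $c$ and $C$ denote positive constants.

## III. Phase Diagram

### A. Fixed cavity field

Put $r=1/(1+G)$.

**Result 1 (weak field).** Fix $G,G_s>0$. If $\Omega+|V|$ is small enough, there is a ground state, unique up to a global phase and a translation in $y$. It has $s_z\equiv0$. Its density is invariant under the centered rectangular lattice generated by $(2\pi,0)$ and $(\pi,\pi/q)$, with

$$\begin{aligned}\rho&=1+r\Omega\cos x\cos qy+O(\Omega^2+|V|),\\ q&=1-\tfrac14(1-r+r^2)\Omega^2+O(\Omega^4+\Omega^2|V|).\end{aligned} \tag{4}$$

The energy is analytic in $(\Omega^2,V)$. Up to terms of third order in these two variables,

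$$e=\frac{G+V}2-\frac{1+r}8\Omega^2+\frac{e_4}{16}\Omega^4+\frac{(1+r^2)\Omega^2V-V^2}{16(G+2)}, \tag{5}$$

$$e_4=\frac{-1-3r+19r^2+12r^3+11r^4+39r^5-45r^6}{32(1+r)(1+3r)}. \tag{6}$$

This state is the SSDW for $\Omega>0$ and the HOM state for $\Omega=V=0$.

To describe the new phase, let $|\pm\rangle=(1,\pm1)^\top/\sqrt2$ and set

$$\chi_{\rm LH}^\pm=f(x)|+\rangle\pm i\,h(x)|-\rangle,\qquad h(x)=f(\pi-x). \tag{7}$$

Here $f>0$ is the even, $2\pi$-periodic function with $\langle f^2\rangle=1/2$ that minimizes $E$ within this family. Call the resulting energy $e_{\rm LH}$, and define

$$J=\langle fh\rangle,\qquad I=\langle f^2h^2\rangle,\qquad G_*=J^2/(2I).$$

None of these depends on $G_s$.

**Result 2 (strong field).** Fix $\nu_0$, $G_{\max}$ and $0<\lambda<1$. The following statements hold for large $\Omega$, uniformly in $-\nu_0\le\nu\le0$, $1/\Omega\le G\le G_{\max}$ and $0<G_s\le G_{\max}$.

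(a) If $G_s\ge(1+\lambda)G_*$, the ground states are exactly $\chi^\pm_{\rm LH}$, up to a global phase.

(b) If $G_s<G_*$, the LH is not a ground state. The polarized helix $e^{iJy}(f|+\rangle-h|-\rangle)$ has energy $e_{\rm LH}-2I(G_*-G_s)$, which equals $e$ up to $o(J^2)$.

(c) The boundary is

$$G_*=\frac1{\sqrt\pi}\Big(\frac{1-\nu}{\Omega}\Big)^{1/4}[1+o(1)]. \tag{8}$$

The LH has $s_z\equiv0$ and a density independent of $y$. In the laboratory frame its spin turns exactly once per pump wavelength. It preserves the continuous screw symmetry that the SSDW breaks, and the time reversal $\chi\to\sigma_x\chi^*$ that the SH breaks. It breaks the mirror symmetry $\chi(x,y)\to\sigma_x\chi(x,-y)$, with order parameter $\langle s_y\rangle=\mp2J$. This also distinguishes it from the free-space zero-momentum phase [2], whose spin is parallel to the Raman field.

### B. Onset of superradiance

We insert $S=-\partial_\Omega e$ and $B=\partial_Ve$ from Eq. (5) into Eq. (2). Define

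$$\delta_0=-\Delta_c+\tfrac12NU_0,\qquad u_0=NU_0/\delta_0,\qquad \zeta=(\delta_0^2-\kappa^2)/(\delta_0^2+\kappa^2).$$

By the implicit function theorem, the last relation in Eq. (2) has the unique small solution $V=u_0(1+r)\Omega^2/8+O(\Omega^4)$. The first relation then places every self-consistent state with small $\alpha\ne0$ on the branch

$$\frac{\eta_0^2}{\eta_c^2}=1+\Gamma\Omega^2+O(\Omega^4),\qquad N\eta_c^2=\frac{\delta_0^2+\kappa^2}{\delta_0}\,\frac{2(1+G)}{2+G}, \tag{9}$$

$$\Gamma=\frac{e_4}{1+r}+\frac{u_0}{16(G+2)}\Big[(1+\zeta)(1+r^2)-\frac{\zeta u_0(1+r)}4\Big]. \tag{10}$$

One self-consistency step multiplies an infinitesimal field by $\eta_0^2/\eta_c^2$, so $\eta_c$ is the linear threshold of the HOM phase. Repulsion raises it by less than a factor $\sqrt2$. For $G\to0$ we recover the form quoted in Ref. [8], except that the dispersive shift is $NU_0/2$, because $B=1/2$ in a uniform gas.

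The numerator of Eq. (6) has at most two positive zeros, by Descartes' rule. It is negative at $r=0$, positive at $r=1$ and negative for large $r$. Hence it has exactly one zero in $(0,1)$, at $r\approx0.278$. For $U_0=0$ this is a tricritical point:

$$G_t\approx2.6,\qquad\text{that is,}\qquad n(g+g_{\uparrow\downarrow})\approx5.2\,\hbar\omega_{\rm rec}. \tag{11}$$

When $\Gamma>0$, the SSDW branch grows continuously above $\eta_c$. When $\Gamma<0$, it bends back, and no weakly superradiant state exists for $\eta_0\ge\eta_c$. The field must then jump.

For $\kappa\le\delta_0$ the second term of Eq. (10) is nonpositive, so the onset is discontinuous for all $G>G_t$. With the cavity parameters of Ref. [8] and its ratio $G_s/G=0.8$, this includes all $gn\ge4.7\,\hbar\omega_{\rm rec}$. For either sign of $\Gamma$, Result 1 excludes a continuous HOM–SH transition.

### C. Strong pumping

**Result 3.** Fix $G,G_s>0$ and the cavity parameters. For all sufficiently large $\eta_0$, a self-consistent state with $\alpha\ne0$ exists, and every such state is a locked helix.

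To prove this we first show that every ground state with $\Omega>0$ and $V\le0$ obeys

$$S\ge\tfrac1{11}\min(1,\Omega). \tag{12}$$

At $\Omega=0$, the inequality $|\nabla\psi|\ge|\nabla|\psi||$ reduces Eq. (1) to the scalar GP functional, which is strictly convex in $\rho$. Its minimizer $\rho_V$ therefore depends only on $x$. Comparison with $\rho=1$ gives $\langle\rho_V\cos^2x\rangle\ge1/2$.

Take the trial state $\psi_{\uparrow,\downarrow}=\sqrt{n\rho_V/2}\,\exp(\pm\frac i2\xi\cos x\sin y)$ with $0\le\xi\le1$. The Bessel function obeys $\mathcal J_1(z)\ge7z/16$ on $[0,1]$, so

$$e(\Omega,V)-e(0,V)\le\frac{\xi^2}8-\Omega\langle\rho_V\cos x\,\mathcal J_1(\xi\cos x)\rangle\le\frac{\xi^2}8-\frac{7\Omega\xi}{32}.$$

The left side is at least $-\Omega S$, because the ground state is itself a trial state at $\Omega=0$. Choosing $\xi=\frac78\min(1,\Omega)$ gives Eq. (12).

Let $\Lambda_\pm\propto\eta_0^2$ be the extreme values of $\Lambda$ for $0\le B\le1$. Once $\Lambda_->11$, Eqs. (2) and (12) force every superradiant solution to have $\Omega\ge\Lambda_-/11$. Since $G_*\to0$, Result 2(a) applies for large $\eta_0$.

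On the rectangle $[\Lambda_-/11,\Lambda_+]\times[-\nu_0,0]$, the minimizer $f$ is unique by Result 2(a). Hence $S$ and $B$ are continuous there. The map $(\Omega,\nu)\mapsto(\Lambda S,NU_0S/2\delta)$ sends the rectangle into itself, and Brouwer's theorem gives a solution. This proves Result 3.

In the LH, $S$ and $B$ tend to 1 as $\Omega\to\infty$ [see Eq. (20)]. With $\delta_1=-\Delta_c+NU_0$, the boundary (8) becomes

$$n(g-g_{\uparrow\downarrow})\simeq\frac2{\sqrt\pi}\left[\frac{(2\delta_1-NU_0)(\delta_1^2+\kappa^2)}{4N\eta_0^2\,\delta_1^2}\right]^{1/4}. \tag{13}$$

At fixed $G_s/G$, the range of interactions left to the SH thus shrinks as $\eta_0^{-1/2}$.

## IV. Ground States

### A. Supersolid spin-density-wave phase

We construct a periodic solution, prove that it is the global minimizer, and then expand its energy. Put $\tau=\Omega+|V|$.

*Construction.* Let $\varphi=qy$ and $p=1-q$, and set

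$$\chi_\star=\big(e^{-i\varphi/2}Z,\;e^{i\varphi/2}Z^*\big)^\top/\sqrt2 .$$

The function $Z(x,\varphi)$ is $2\pi$-periodic in both variables and satisfies

$$Z(x,\varphi)=Z(-x,\varphi)=Z(x+\pi,\varphi+\pi)=Z(x,-\varphi)^*.$$

Since $s_z=0$, the full GP equation reduces to

$$-Z_{xx}-(q\partial_\varphi+ip/2)^2Z+(V\cos^2x+G|Z|^2-\mu)Z=\Omega\cos x\,e^{i\varphi}Z^*. \tag{14}$$

We add the normalization and the condition that the period be stationary:

$$\langle|Z|^2\rangle=1,\qquad \partial_pE=-2\langle{\rm Re}\,(D\chi_\star)^\dagger\partial_\varphi\chi_\star\rangle=0. \tag{15}$$

At $\tau=0$ a solution is $(Z,\mu,p)=(1,G,0)$. With $\delta Z=a+ib$, the linearization there is

$$(a,b,\delta\mu,\delta p)\mapsto\big((-\nabla^2+2G)a-\delta\mu,\;-\nabla^2b,\;2\langle a\rangle,\;\delta p/2\big).$$

It is invertible because $b$ is odd in $\varphi$. The analytic implicit function theorem, in Sobolev spaces of high order, gives a solution analytic in $(\Omega,V)$. Its energy $e_\star$ and wave number $q$ are even in $\Omega$, by the shift $x\to x+\pi$.

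*Global minimality.* We subtract a total derivative from $\mathcal L$ so that it can be minimized at each $y$ separately. This is the classical method of Hamilton-Jacobi subsolutions; see, e.g., Ref. [11].

The profiles $m=e^{i\beta}\chi_\star(\cdot,\varphi)$ form a two-torus $\mathcal M$ in $H^1(0,\pi)$. It is $O(\tau)$-close to the torus $\mathcal M_0$ of constant spinors with $\rho=1$ and $s_z=0$. The phases of $\langle m_\uparrow\rangle_x$ and $\langle m_\downarrow\rangle_x$ are therefore coordinates on $\mathcal M$. For $\langle\chi\rangle_x$ near $\mathcal M_0$, let $\Pi\chi\in\mathcal M$ be the point with the same two phases as $\langle\chi\rangle_x$.

Define $P(m)=e^{i\beta}D\chi_\star$, which is $O(\tau)$. Consider the one-form $2{\rm Re}(P,dm)$ on $\mathcal M$. Its $\beta$ component vanishes, because the two spin contributions cancel. Its $\varphi$ component is independent of $\beta$ and has zero mean by Eq. (15). Hence the form equals $dF_0$ for a periodic function $F_0(\varphi)=O(\tau)$. Set

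$$F(\chi)=\vartheta(\langle\chi\rangle_x)\big[F_0(\Pi\chi)+2{\rm Re}\,(P(\Pi\chi),\chi-\Pi\chi)\big],$$

where $\vartheta$ is a fixed, smooth, phase-invariant cutoff equal to 1 near $\mathcal M_0$.

The functional $F$ is invariant under global phases. Its $L^2$ gradient equals $2P$ on $\mathcal M$ and obeys $\|\nabla F\|\le C\tau(1+\|\chi\|)$ everywhere. Its first three derivatives are $O(\tau)$ on bounded sets. Completing the square gives

$$\begin{aligned}\mathcal L-\frac{d}{dy}F(\chi)&=\|D\chi-\tfrac12\nabla F\|^2+R(\chi),\\ R&=T-\tfrac14\|\nabla F\|^2+{\rm Re}\,(\nabla F,\tfrac i2\sigma_z\chi).\end{aligned} \tag{16}$$

Every translate of $e^{i\beta}\chi_\star$ solves the GP equation with Neumann conditions at $x=0,\pi$. It is thus a stationary path for the left side of Eq. (16). The square vanishes along this path, so $dR=0$ at every point of $\mathcal M$, in all directions of $H^1$. In particular $R$ is constant on $\mathcal M$, and averaging over a period gives the value $e_\star-\mu$.

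We claim that $R$ is strictly larger off $\mathcal M$. At $\tau=0$ it reduces to

$$T_0=\|\partial_x\chi\|^2+\tfrac G2\|\rho-1\|^2+\tfrac{G_s}2\|s_z\|^2-\tfrac G2 .$$

Suppose first that $\chi$ lies within $H^1$ distance $d$ of $\mathcal M_0$. Put $\xi=\chi-\Pi\chi$, and let $m_0\in\mathcal M_0$ have the same phases as $\langle\chi\rangle_x$. Each component of $\langle\xi\rangle_x$ is a real multiple of the corresponding component of $m_0$. By Poincaré's inequality, the quadratic part of $T_0$ at $m_0$ obeys

$$\|\partial_x\xi\|^2+2G\|{\rm Re}\,m_0^\dagger\xi\|^2+2G_s\|{\rm Re}\,m_0^\dagger\sigma_z\xi\|^2\ge c\|\xi\|_{H^1}^2 .$$

On the segment from $\Pi\chi$ to $\chi$, the Hessian of $R$ differs from that of $T_0$ at $m_0$ by $O(d+\tau)$. For a small fixed $d$ and small $\tau$, Taylor's formula gives $R(\chi)\ge e_\star-\mu+\frac c2\|\xi\|^2_{H^1}$.

Outside this neighborhood, $T_0+G/2\ge c(1+\|\chi\|^2)$. For large $\|\chi\|$ this follows from the quartic term. For bounded $\|\chi\|$ it holds because $T_0+G/2\to0$ forces convergence to $\mathcal M_0$ in $H^1$. Since $|R-T_0|\le C\tau(1+\|\chi\|^2)$ and $e_\star-\mu=-G/2+O(\tau)$, the claim follows.

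Averaging Eq. (16) now gives $E\ge e_\star$ for every admissible spinor. Equality requires $\chi(\cdot,y)\in\mathcal M$ and $D\chi=P(\chi)$, that is, $d\beta/dy=0$ and $d\varphi/dy=q$. The value at either edge of a strip determines the point of $\mathcal M$, so adjacent strips carry the same translate and phase. This proves minimality and uniqueness.

*Expansion.* Put $\varepsilon=\Omega/2$ and count $V$ as $O(\varepsilon^2)$. Write $Z=a_0+a_1+a_2+i(b_1+b_2)+\dots$, where $a_j,b_j=O(\varepsilon^j)$ have zero mean for $j\ge1$. Equation (14) gives

$$a_1=r\varepsilon\cos x\cos\varphi,\qquad b_1=\varepsilon\cos x\sin\varphi,$$

and the second-order energy is $V/2-(1+r)\varepsilon^2/2$. Normalization gives $a_0=1-\varepsilon^2(1+r^2)/8+\dots$. The zero-mean part of $a_1^2+b_1^2$ is

$$Y=\tfrac14\varepsilon^2\big[(1+r^2)\cos2x-(1-r^2)(1+\cos2x)\cos2\varphi\big].$$

Third-order corrections to $Z$ drop out by stationarity, and the fourth-order energy is

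$$\begin{aligned}E_4={}&\tfrac18(1+r^2)^2\varepsilon^4+\tfrac14p^2-\tfrac12(1-r+r^2)\varepsilon^2p\\&+\big\langle|\nabla b_2|^2+2(1-r)\varepsilon^2\,b_2\,(1+\cos2x)\sin2\varphi\big\rangle\\&+\big\langle|\nabla a_2|^2+2Ga_2^2+(2G-4)Ya_2+\tfrac G2Y^2+\tfrac V2(2a_2+Y)\cos2x\big\rangle .\end{aligned} \tag{17}$$

Minimizing over $p$ gives Eq. (4). The other terms contain only Fourier modes with $|\mathbf k|^2=4$ or $8$. Minimizing mode by mode yields the $V$ terms of Eq. (5), together with

$$\begin{aligned}e_4={}&\frac{(1+r^2)^2}8-\frac{(1-r+r^2)^2}4-\frac{5(1-r)^2}{32}\\&+\frac{(1+r^4)(3G-2)}{16(G+2)}+\frac{(1-r^2)^2(2G-1)}{32(G+4)} .\end{aligned} \tag{18}$$

Substituting $G=1/r-1$ gives Eq. (6) and completes the proof of Result 1. The coefficients of order $\Omega^2$ have the same dependence on $r$ as their free-space counterparts in Ref. [3].

The second term of Eq. (18) comes from the relaxation of the stripe period. It is at most $-9/64$, whereas Eq. (6) gives $e_4\ge-1/32$. Without this term the quartic coefficient would always be positive. For $U_0=0$, the discontinuous onset is therefore caused by the stretching of the supersolid lattice. A finite periodic box quantizes $q$ and hides this effect at the smallest fields.

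### B. Locked-helix phase

At strong field the atoms form tubes along $y$ with alternating spin $|\pm\rangle$. Let $\phi$ be the relative phase of neighboring tubes. Spin-orbit coupling gains an energy $J^2\cos^2\phi$, while the spin interaction costs $2G_sI\cos^2\phi$. The latter acts as pair tunneling and favors $\phi=\pm\pi/2$, as in twisted lattice superfluids [12].

Both energies are exponentially small. The proof must therefore control stripes, vortices and excited bands on that scale.

*Tube profiles.* A minimizer $f\ge0$ exists by the direct method. Put $\rho_0=f^2+h^2$ and $k(x)^2=1-\cos x-\nu\sin^2x$. On $(0,\pi)$, with Neumann conditions, $f$ satisfies

$$H_+f=0,\qquad H_+=-\partial_x^2+\Omega k^2+G\rho_0-\mu', \tag{19}$$

where $\mu'$ is a Lagrange multiplier. Hence $f>0$ and $H_+\ge0$, with a simple zero eigenvalue. The reflected operator $H_-$ annihilates $h$.

A trial function of width $\Omega^{-1/4}$ gives

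$$\|f'\|^2+\Omega\|kf\|^2+G\|\rho_0\|^2\le C\sqrt\Omega . \tag{20}$$

It follows that $\mu'=O(\sqrt\Omega)$ and $\langle f^2\cos x\rangle\to1/2$. It also follows that $\|f\|_\infty^2\le C(1+\|f'\|)\le C\Omega^{1/4}$.

The function $k^2$ has a single zero, at $x=0$, and this zero is nondegenerate. By the harmonic approximation theorem [13], the two lowest Neumann eigenvalues of $-\partial_x^2+\Omega k^2$ are asymptotic to $1$ and $5$ times $\sqrt{(1/2-\nu)\Omega}$. Since $G\rho_0=O(\Omega^{1/4})$, the operators $H_\pm$ have a gap of at least $c\sqrt\Omega$.

*Proof of (c).* The function $\ell=-f'/f$ vanishes at $0$ and $\pi$ and obeys $\ell'=\ell^2-\Omega k^2+O(\sqrt\Omega)$. Evaluating this at the extrema of $\ell$ gives $|\ell|\le C\sqrt\Omega$.

Fix $x_0>0$. On $[x_0,\pi]$ we have $f''>0$ for large $\Omega$, and hence $\ell\ge0$. There $v=\sqrt\Omega k-\ell$ satisfies

$$v'=(\sqrt\Omega k+\ell)v+O(\sqrt\Omega).$$

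Integrating backward from $\pi$ gives $|v|\le C+C\sqrt\Omega\,e^{-c\sqrt\Omega(\pi-x)}$, with constants depending on $x_0$. Since $x_0$ is arbitrary and $\ln\|f\|_\infty=O(\ln\Omega)$, we obtain uniformly on $[0,\pi]$

$$fh=e^{-\sqrt\Omega[\Theta(x)+o(1)]},\qquad\Theta(x)=\int_0^xk+\int_0^{\pi-x}k .$$

In particular, $J\le e^{-c\sqrt\Omega}$.

Because $k(x)^2-k(\pi-x)^2=-2\cos x$, the only minimum of $\Theta$ is at $\pi/2$, where $\Theta''=(1-\nu)^{-1/2}$. Near this point the bound on $v$ gives $(\ln fh)'=-\sqrt\Omega\,\Theta'+O(1)$. Laplace's method then yields $J^2/2I=(\pi\sqrt\Omega\,\Theta'')^{-1/2}[1+o(1)]$, which is Eq. (8).

*A lower bound for all states.* Write an arbitrary admissible spinor as $\chi=u|+\rangle+iw|-\rangle$, so that $s_z=-2\,{\rm Im}\,u^*w$. An overline denotes the average over strips and over $y$. Equations (1) and (19) give the identity

$$\begin{aligned}E-e_{\rm LH}&=\overline{\|u_y\|^2+\|w_y\|^2+2{\rm Re}(u,w_y)+Q},\\ Q&=(u,H_+u)+(w,H_-w)+\tfrac G2\|\rho-\rho_0\|^2+\tfrac{G_s}2\|s_z\|^2 .\end{aligned} \tag{21}$$

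Decompose $u=a(y)f+u_1$ and $w=b(y)h+w_1$, with $u_1\perp f$ and $w_1\perp h$. Put $z=(a,b)$ and $t^2=\|u_1\|^2+\|w_1\|^2$. The gap implies

$$t^2\le CQ/\sqrt\Omega. \tag{22}$$

Let $\omega={\rm Re}(a^*db-b^*da)$. After integration by parts in $y$, the cross term in Eq. (21) becomes

$$J\omega(z_y)+2{\rm Re}\big[b_y(u_1,h)-a_y^*(f,w_1)+(u_1,\partial_yw_1)\big].$$

For any fixed $0<\theta<1$, the second term is at least $-\theta|z_y|^2/2-\|\partial_yw_1\|^2-2t^2/\theta$. The kinetic terms in Eq. (21) equal $|z_y|^2/2+\|\partial_yu_1\|^2+\|\partial_yw_1\|^2$.

We may replace $\omega$ by $\tilde\omega=\omega-dF_1$ for any smooth $F_1(z)$ that is invariant under global phases. Take

$$F_1=\tfrac12(|b|^2-|a|^2)\,{\rm Re}\,a^*b$$

near the torus $|a|=|b|=1$, cut off smoothly at large $|z|$. On the torus, $\tilde\omega=-{\rm Im}(a^*b)\,d(\arg a+\arg b)$. Define

$$\Sigma=|{\rm Im}\,a^*b|,\qquad d_0=\big||a|^2-1\big|+\big||b|^2-1\big| .$$

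Then $|\tilde\omega|\le C(1+|z|)$ everywhere. Lipschitz continuity gives $|\tilde\omega|\le\sqrt2\,\Sigma+Cd_0$ for $|z|\le2$. Completing the square in $z_y$, we find

$$E-e_{\rm LH}\ge\overline W,\qquad W=Q-\frac{2t^2}\theta-\frac{J^2|\tilde\omega|^2}{2(1-\theta)}. \tag{23}$$

We bound $W$ at each $y$, in two cases.

*Case 1: $Q\ge\Omega^{-2}(1+|z|^2)$.* Equation (22) and the exponential smallness of $J$ give $W\ge[1-o(1)]Q$.

*Case 2: $Q<\Omega^{-2}(1+|z|^2)$.* Since $G\ge1/\Omega$, we have $\|\rho-\rho_0\|\le\sqrt{2\Omega Q}$. The identity $\langle\rho-\rho_0\rangle_x=|z|^2/2+t^2-1$ then forces $|z|\le2$, and so $Q\le5\Omega^{-2}$. We also have

$$\langle(\rho-\rho_0)\cos x\rangle_x=(|a|^2-|b|^2)\langle f^2\cos x\rangle+O(t).$$

The two relations together give $d_0\le C\sqrt{\Omega Q}$. Consequently $\Sigma\le1+o(1)$ and $Jd_0=o(1)\sqrt Q$, which implies

$$W\ge[1-o(1)]Q-\frac{1+\theta}{1-\theta}J^2\Sigma^2 . \tag{24}$$

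It remains to control $\Sigma$. We have $\|\partial_xu_1\|^2\le Q+\mu't^2\le CQ$, so $\|u_1\|_\infty=o(1)$. Expanding $u^*w$ therefore gives

$$\sqrt I\,\Sigma\le\tfrac12\|s_z\|+C\Omega^{1/8}t .$$

Multiplying by $\sqrt{2G_s}$ and using Eq. (22), we obtain

$$2G_sI\,\Sigma^2\le[1+o(1)]Q. \tag{25}$$

*Proof of (a).* Choose $\theta$ with $(1+\theta)/(1-\theta)<1+\lambda$. Since $J^2=2G_*I$, Eqs. (24) and (25) give $W\ge cQ$ in Case 2, and the same bound holds in Case 1. Thus $E-e_{\rm LH}\ge c\,\overline Q\ge0$.

Equality requires $Q=0$. Hence $u=af$ and $w=\pm ah$ with $|a|=1$, and the sign is constant by continuity in $y$. The cross term in Eq. (21) then vanishes, so $a_y=0$. Since $f,h>0$, continuity across the strip edges makes $a$ and the sign the same on all strips. The state is $\chi_{\rm LH}^\pm$ up to a phase.

*Proof of (b).* Inserting $u=fe^{iJy}$ and $w=ihe^{iJy}$ into Eq. (21) gives

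$$E-e_{\rm LH}=-J^2+2G_sI=-2I(G_*-G_s).$$

Conversely, for $G_s<G_*$, Eqs. (24) and (25) with $\Sigma\le1+o(1)$ give

$$W\ge2G_sI-\frac{1+\theta}{1-\theta}J^2-o(J^2).$$

This also holds in Case 1, where $W\ge0$. Since $\theta$ is arbitrary, the upper and lower bounds agree up to $o(J^2)$. This completes the proof of Result 2.

## V. Conclusions and Outlook

For every fixed miscible interaction, the ground state is the centered rectangular supersolid at weak cavity field and the locked helix at strong field. The three-phase diagram of Ref. [8] therefore needs a fourth phase, bounded asymptotically by Eq. (13). Its superradiant onset is governed by Eqs. (9) and (10) and can be discontinuous.

Spin-resolved time-of-flight imaging would identify the locked helix. Each spin component shows a single row of peaks at $P_y=\pm\hbar k_c/2$, containing both even and odd multiples of $\hbar k_c$ along the cavity axis. The SSDW shows several rows, while each component of the SH shows only one parity.

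Three questions remain open. We have not classified the ground states at intermediate fields or found an explicit value for the pump strength at which the supersolid ends. For $G_s<G_*$ we have shown that the polarized helix is optimal to leading order, but not that the exact minimizer is a single Bloch wave. Finally, the locking energy falls exponentially with $\sqrt\Omega$, so fluctuations beyond mean-field theory should matter in very deep lattices. Moderate fields and a sizable $g-g_{\uparrow\downarrow}$ appear the most promising regime for an experiment.

## References

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[2] T.-L. Ho and S. Zhang, Phys. Rev. Lett. **107**, 150403 (2011); Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **108**, 225301 (2012). For a recent overview see G. I. Martone, arXiv:2608.08121.

[3] G. I. Martone and S. Stringari, SciPost Phys. **11**, 092 (2021), arXiv:2107.06425.

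[4] Y.-X. Huang, W. F. Zhuang, X.-F. Zhou, H. Pu, G.-C. Guo, and M. Gong, arXiv:1902.00830.

[5] Y. Deng, J. Cheng, H. Jing, and S. Yi, Phys. Rev. Lett. **112**, 143007 (2014).

[6] F. Mivehvar, H. Ritsch, and F. Piazza, Phys. Rev. Lett. **122**, 113603 (2019).

[7] R. M. Kroeze, Y. Guo, and B. L. Lev, Phys. Rev. Lett. **123**, 160404 (2019).

[8] S. Ostermann, H. Ritsch, and F. Mivehvar, Phys. Rev. A **103**, 023302 (2021), arXiv:2009.06475.

[9] Y. Deng and S. Yi, arXiv:2201.07664; J. You, S. Yi, and Y. Deng, Photonics Res. **13**, 987 (2025); J. You, H. Jia, X. Feng, Z. Yu, S. Yi, and Y. Deng, arXiv:2611.19139.

[10] J. Mayr, M. L. Staffini, S. B. Jäger, C. Kollath, and J. Keeling, arXiv:2509.03445.

[11] A. Fathi and A. Siconolfi, Invent. Math. **155**, 363 (2004).

[12] O. Jürgensen, K. Sengstock, and D.-S. Lühmann, Sci. Rep. **5**, 12912 (2015), arXiv:1503.05472.

[13] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
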